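\documentclass{amsproc}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[textwidth=15cm, textheight=21cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dimL}{\underline{\dim}_{A}}
\DeclareMathOperator{\dimqL}{\underline{\dim}_{qA}}
\DeclareMathOperator{\dimqA}{\overline{\dim}_{qA}}
\DeclareMathOperator{\dimloc}{\underline{\dim}_{loc}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Lower Assouad dimension of self-similar measures]{Lower Assouad
Dimension of Self-similar Measures: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hare and Troscheit proved that the lower Assouad dimension of a self-similar
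measure of finite type on the line is the infimum of its lower local
dimensions. We give a short proof that uses only the self-similarity
equation and the Baire category theorem. It needs no separation condition, so
the formula holds for every self-similar measure on $\R^d$, which answers a
question in their paper. The infimum is attained on a residual subset of the
support.
\end{abstract}

\maketitle

\section{Introduction}

The lower Assouad dimension of a measure is the slowest rate at which a ball
can lose mass as it shrinks about its centre. It appears, under the name lower
regularity dimension, in work of K\"aenm\"aki, Lehrb\"ack and Vuorinen
\cite{KL,KLV}. It never exceeds the infimum of the lower local dimensions, and
it can be strictly smaller \cite[Example 2.6]{HT}. Hare and Troscheit
\cite[Theorem 4.7]{HT} showed that the two numbers agree for self-similar
measures of finite type on $\R$, and asked in \cite[Remark 4.8]{HT} whether
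they agree for all self-similar measures. Equality is also known under the
strong separation condition, see \cite[Proposition 2.3]{HT} and \cite{HH}.

The proof in \cite{HT}, which is the only one we know of for finite type,
rests on the structure theory of \cite{HHS}. Balls are replaced by net
intervals, and the measures of net intervals by norms of products of
transition matrices. Paths whose products have large norm are split along loop
classes, and pieces from a single class are then joined to produce a point of
small local dimension.

In this paper we work with balls throughout, and pass through the Frostman
condition $\mu(B(x,r))\leq Cr^s$. There are two steps. If all lower local
dimensions exceed $s$, then by Baire's theorem this condition holds uniformly
on one small copy of the support, and hence, by self-similarity, everywhere.
Next, $\mu$ is an average of copies of itself of size comparable to $R$. For
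each copy, the Frostman condition gives the required comparison between
$B(x,r)$ and $B(x,R)$. That comparison is linear in the measure, so it
survives averaging however the copies overlap. We thus obtain the theorem of
Hare and Troscheit together with a positive answer to their question.

Both steps use familiar ideas. The first is modelled on the usual proof of the
uniform boundedness principle. The link between the Frostman exponent of a
self-similar measure and its local dimensions is not new; see Fraser and
Jordan \cite{FJ} and Fraser and Yu \cite{FY}. The second is a local,
$q=\infty$, form of the submultiplicativity argument that Peres and Solomyak
\cite{PS} used for $L^q$ dimensions. Our contribution is to observe that
together they determine the lower Assouad dimension. No result from these
papers is assumed.

Section \ref{Def} fixes notation and Section \ref{SS} contains the proof. The
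appendix is independent of the main theorem. It gives a short proof of a
second result of \cite{HT}, on the Assouad spectra of a measure, and removes
its quasi-doubling hypothesis.

\section{Definitions and basic properties}\label{Def}

\subsection{Dimensions of measures}

All measures are compactly supported Borel probability measures, and $B(x,r)$
is the open ball. Closed balls lead to the same dimensions, since each kind of
ball is a monotone limit of the other kind.

For $\delta\geq0$, let $\underline{H}(\delta)$ be the supremum of those
$s\geq0$ for which there are $c>0$ and $R_0\in(0,1)$ with
\begin{equation}\label{def}
\frac{\mu(B(x,R))}{\mu(B(x,r))}\geq c\left(\frac Rr\right)^{s}
\quad\text{whenever } x\in\supp\mu,\ 0<R\leq R_0
\text{ and } 0<r\leq R^{1+\delta}.
\end{equation}

\begin{definition}
The \textbf{lower Assouad dimension} of $\mu$, its \textbf{quasi-lower Assouad
dimension}, and its \textbf{lower local dimension} at $x\in\supp\mu$ are,
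respectively,
\[
\dimL\mu=\underline{H}(0),\qquad
\dimqL\mu=\lim_{\delta\downarrow0}\underline{H}(\delta),\qquad
\dimloc\mu(x)=\liminf_{r\to0}\frac{\log\mu(B(x,r))}{\log r}.
\]
\end{definition}

The function $\underline{H}$ is non-decreasing, and taking $R=R_0$ in
\eqref{def} gives $\mu(B(x,r))\leq c^{-1}R_0^{-s}r^s$ for all small $r$. Hence
every measure satisfies
\begin{equation}\label{easy}
0\leq\dimL\mu\leq\dimqL\mu\leq\inf\{\dimloc\mu(x):x\in\supp\mu\}.
\end{equation}

\begin{definition}
Let $s\geq0$. A measure $\mu$ on $\R^d$ is \textbf{$s$-Frostman}, with
constant $C\geq1$, if $\mu(B(x,r))\leq Cr^s$ for all $x\in\R^d$ and $r>0$.
\end{definition}

\subsection{Self-similar measures}

Let $S_1,\dots,S_N$ be similarities of $\R^d$ with ratios $r_j\in(0,1)$, and
let $p_1,\dots,p_N$ be positive numbers with sum one. The associated
self-similar measure is the unique measure with
$\mu=\sum_jp_j\,\mu\circ S_j^{-1}$, see \cite{Hu}. Write $K=\supp\mu$ and
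$\lambda=\min_jr_j$. A dilation changes none of the dimensions above, so we
assume $\diam K\leq1$.

For a word $v=(v_1,\dots,v_n)$, put
\[
S_v=S_{v_1}\circ\dots\circ S_{v_n},\qquad r_v=r_{v_1}\cdots r_{v_n},\qquad
p_v=p_{v_1}\cdots p_{v_n},\qquad \mu_v=\mu\circ S_v^{-1}.
\]
Thus $\mu_v$ is a probability measure whose support, $S_v(K)$, has diameter at
most $r_v$. For $0<\rho<1$, let $\Lambda(\rho)$ be the finite set of words $v$
such that $r_v\leq\rho$ while every proper prefix of $v$ has ratio greater
than $\rho$. These words satisfy $\lambda\rho<r_v\leq\rho$. Iterating the
self-similarity equation, and stopping in each term as soon as the ratio is at
most $\rho$, gives
\begin{equation}\label{cut}
\mu=\sum_{v\in\Lambda(\rho)}p_v\mu_v
\qquad\text{and hence}\qquad K=\bigcup_{v\in\Lambda(\rho)}S_v(K).
\end{equation}

\section{The lower Assouad dimension for self-similar measures}\label{SS}

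\subsection{The Frostman condition}

In the next two lemmas $\mu$ is a self-similar measure, normalized as above.
The first lemma turns pointwise bounds into a uniform one. For $s\geq0$, let
\[
E_s=\{x\in K:\dimloc\mu(x)>s\}.
\]

\begin{lemma}\label{baire}
If $E_s$ is not meagre in $K$, then $\mu$ is $s$-Frostman.
\end{lemma}

\begin{proof}
The sets
\[
F_n=\{x\in K:\mu(B(x,r))\leq nr^s\text{ for all }r>0\},\qquad n=1,2,\dots,
\]
are closed, because $x\mapsto\mu(B(x,r))$ is lower semicontinuous. They cover
$E_s$, because at a point of $E_s$ we have $\mu(B(x,r))\leq r^s$ for all small
$r$, and $\mu(B(x,r))\leq1$ for the remaining $r$. So some $F_n$ has non-empty
interior in $K$. By \eqref{cut} with $\rho$ small, it contains a set $S_v(K)$,
and $p_v\mu_v\leq\mu$. For every $y\in K$ and $r>0$ we therefore have
\[
p_v\,\mu(B(y,r))=p_v\,\mu_v(B(S_v(y),r_vr))\leq\mu(B(S_v(y),r_vr))\leq nr^s.
\]
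An arbitrary ball of radius $r$ either misses $K$ or lies in $B(y,2r)$ for
some $y\in K$. Thus $\mu$ is $s$-Frostman with constant $2^sn/p_v$.
\end{proof}

The second lemma turns a bound at one scale into a comparison of two scales.

\begin{lemma}\label{average}
If $\mu$ is $s$-Frostman with constant $C$, then for all $x\in\R^d$ and
$0<r\leq R\leq1$,
\begin{equation}\label{two}
\mu(B(x,r))\leq C\left(\frac{2r}{\lambda R}\right)^{s}\mu(B(x,R)).
\end{equation}
In particular, $\dimL\mu\geq s$.
\end{lemma}

\begin{proof}
If $r>R/2$, the factor in front of $\mu(B(x,R))$ is at least one, so assume
$r\leq R/2$. By \eqref{cut}, it is enough to prove \eqref{two} with $\mu_v$ in
place of $\mu$ for each $v\in\Lambda(R/2)$. If $S_v(K)$ misses $B(x,r)$, the
left side is zero. Otherwise $S_v(K)\subseteq B(x,R)$, since
$\diam S_v(K)\leq R/2$. Then $\mu_v(B(x,R))=1$, while
\[
\mu_v(B(x,r))=\mu(B(S_v^{-1}(x),r/r_v))\leq C\left(\frac r{r_v}\right)^{s}
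\leq C\left(\frac{2r}{\lambda R}\right)^{s}.\qedhere
\]
\end{proof}

\subsection{The dimension formula}

The main theorem follows by combining the lemmas. The special case in which
$d=1$ and $\mu$ is of finite type contains \cite[Theorem 4.7]{HT}.

\begin{theorem}\label{main}
Every self-similar measure $\mu$ on $\R^d$ satisfies
\[
\dimL\mu=\dimqL\mu=\inf\{\dimloc\mu(x):x\in\supp\mu\}.
\]
Moreover, the infimum is attained on a residual subset of $\supp\mu$.
\end{theorem}

\begin{proof}
Call the infimum $\alpha$. If $0\leq s<\alpha$, then $E_s=K$, which is not
meagre in itself by Baire's theorem. Lemmas \ref{baire} and \ref{average} give
$\dimL\mu\geq s$. Together with \eqref{easy}, this proves the formula.

If $s>\alpha$, then some point has lower local dimension less than $s$, so
$\mu$ is not $s$-Frostman and $E_s$ is meagre by Lemma \ref{baire}. The points
at which the infimum is not attained form the union of these sets over
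rational $s>\alpha$, which is again meagre.
\end{proof}

\begin{remark}
The argument in \cite{HT} builds points of nearly minimal local dimension by
concatenating paths. The same idea, applied directly to words, constructs a
minimizer without Baire's theorem.

Let $\beta$ be the supremum of the $s$ for which $\mu$ is $s$-Frostman. Then
$\beta\leq d$, and $\beta\leq\dimL\mu\leq\alpha$ by Lemma \ref{average} and
\eqref{easy}. Let $w_1$ be any non-empty word. Given $w_k$, use the fact that
$\mu$ is not $(\beta+1/k)$-Frostman to find $y_k\in K$ and $0<\rho_k<1/k$ with
\[
p_{w_k}\mu(B(y_k,\rho_k))>\rho_k^{\beta+1/k}.
\]
Choose $v\in\Lambda(\rho_k)$ with $y_k\in S_v(K)$ and put $w_{k+1}=w_kv$. The
point $x\in\bigcap_kS_{w_k}(K)$ is within $\rho_k$ of $S_{w_k}(y_k)$. Hence
$B(x,2\rho_k)$ contains $S_{w_k}(B(y_k,\rho_k))$ and has measure greater than
$\rho_k^{\beta+1/k}$. It follows that $\dimloc\mu(x)\leq\beta$, and so
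$\dimloc\mu(x)=\alpha=\dimL\mu=\beta$.
\end{remark}

\appendix

\section{The Assouad spectra of measures}

Here $\mu$ is any measure on a compact metric space. For $x\in\supp\mu$, $a>0$
and $u>1$, put
\[
f_x(a)=-\log\mu(B(x,e^{-a})),\qquad
D(x,a,u)=\frac{f_x(ua)-f_x(a)}{(u-1)a}.
\]
Each $f_x$ is non-decreasing. For $t>1$, define
\[
L(t)=\liminf_{a\to\infty}\,\inf_xD(x,a,t),\qquad
L^*(t)=\liminf_{a\to\infty}\,\inf_{x,\;u\geq t}D(x,a,u),
\]
and define $U(t)$ and $U^*(t)$ in the same way with $\limsup$ and $\sup$. All
four take values in $[0,\infty]$.

These are the spectra of \cite[Section 6]{HT} written in the coordinates
$R=e^{-a}$, $r=R^u$; multiplicative constants disappear because
$(u-1)a\geq(t-1)a\to\infty$. Namely, $L(1/\theta)$ and $U(1/\theta)$ are the
lower and upper Assouad spectra at $\theta$, for which $r=R^{1/\theta}$, and
the starred versions allow all $r\leq R^{1/\theta}$. In particular,
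$L^*(1+\delta)=\underline{H}(\delta)$. As $t\downarrow1$, $L^*(t)$ decreases
to $\dimqL\mu$, and $U^*(t)$ increases to the quasi-upper Assouad dimension
$\dimqA\mu$.

The following is \cite[Theorem 6.1]{HT} without the assumption
$\dimqA\mu<\infty$. The telescoping in the proof comes from \cite{FHHTY,HT},
and a similar use of monotonicity to compare nearby scales is made in
\cite{HH}.

\begin{theorem}
(i) For every $t>1$, $L^*(t)=\inf_{u\geq t}L(u)$ and
$U^*(t)=\sup_{u\geq t}U(u)$.

(ii) As $t\downarrow1$, $L(t)\to\dimqL\mu$ and $U(t)\to\dimqA\mu$.
\end{theorem}

\begin{proof}
Fix $1<q<t$, and let $P\subseteq(1,\infty)$ be a finite set such that every
power $q^n>t/q$ is a product of elements of $P$. We claim that
\begin{equation}\label{net}
L^*(t)\geq\frac{t/q-1}{t-1}\,\min_PL
\qquad\text{and}\qquad
U^*(t)\leq\frac{qt-1}{t-1}\,\max_PU.
\end{equation}
Suppose $0<s<\min_PL$. As $P$ is finite, there is $a_0$ such that
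$f_x(pa)-f_x(a)\geq s(pa-a)$ for all $x$, all $p\in P$ and all $a\geq a_0$. By
telescoping, this remains true, with the same $a_0$, when $p$ is any product
of elements of $P$. Given $u\geq t$, choose $n$ with $q^n\leq u<q^{n+1}$. Then
$q^n>t/q$, so for $a\geq a_0$,
\[
f_x(ua)-f_x(a)\geq f_x(q^na)-f_x(a)\geq s(u/q-1)a.
\]
In the same way, if $s'>\max_PU$, then for large $a$, uniformly in $x$ and
$u\geq t$,
\[
f_x(ua)-f_x(a)\leq f_x(q^{n+1}a)-f_x(a)\leq s'(qu-1)a.
\]
Since $(u/q-1)/(u-1)$ increases with $u$ and $(qu-1)/(u-1)$ decreases,
\eqref{net} follows. (If no such $s$ or $s'$ exists, the corresponding
inequality is trivial.)

(i) Take $q=t^{1/m}$ and $P=\{q^m,\dots,q^{2m-1}\}\subseteq[t,\infty)$, and
let $m\to\infty$ in \eqref{net}. This gives $L^*(t)\geq\inf_{u\geq t}L(u)$ and
$U^*(t)\leq\sup_{u\geq t}U(u)$. The opposite inequalities hold by definition.

(ii) Take $P=\{q\}$, and let first $q\downarrow1$ and then $t\downarrow1$ in
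\eqref{net}. This gives
\[
\limsup_{q\downarrow1}L(q)\leq\dimqL\mu
\qquad\text{and}\qquad
\liminf_{q\downarrow1}U(q)\geq\dimqA\mu.
\]
On the other hand, $L(q)\geq L^*(q)\geq\dimqL\mu$ and
$U(q)\leq U^*(q)\leq\dimqA\mu$ for all $q>1$.
\end{proof}

\end{document}
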